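\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[A global EEP inequality for drift--diffusion--Poisson models]{A global entropy--entropy production inequality for drift--diffusion--Poisson models with trap-assisted recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electrons and holes which move in their own electric field and recombine through traps. For this PDE--ODE system, we prove an entropy--entropy production inequality with a computable constant that does not depend on the state. This removes both restrictions of a theorem of Fellner and Kniely: the densities need not be bounded, and the lifetime of trapped electrons need not be small. The inequality holds in every dimension, for discontinuous material parameters, for distributed trap levels, and with contacts in thermal equilibrium. It yields exponential convergence at a rate which is independent of the initial data and uniform as the trap lifetime and the Debye length tend to zero.
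\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain. Let $\nu$ be a Borel probability measure on an interval $Y$ of trap energies, and write $\av{\cdot}:=\int_Y\cdot\,d\nu$. The subject of this article is the system
\begin{equation}\label{system}
\begin{cases}
\begin{aligned}
\partial_t n&=\nabla\cdot J_n+\av{R_n},\\
\partial_t p&=\nabla\cdot J_p+\av{R_p},\\
\eps\,\partial_t f&=R_p-R_n,\\
-\lambda\,\nabla\cdot(A\nabla\psi)&=n-p+\eps\av f-D,
\end{aligned}
\end{cases}
\end{equation}
in which $\mu_n:=e^{-V_n}$, $\mu_p:=e^{-V_p}$, and
\begin{align*}
J_n&:=B_n\Big(\mu_n\nabla\frac n{\mu_n}+n\nabla\psi\Big),&
R_n&:=\frac1{\tau_n}\Big(f-\frac n{n_0\mu_n}(1-f)\Big),\\
J_p&:=B_p\Big(\mu_p\nabla\frac p{\mu_p}-p\nabla\psi\Big),&
R_p&:=\frac1{\tau_p}\Big(1-f-\frac p{p_0\mu_p}f\Big).
\end{align*}
The unknowns are the densities $n(t,x)$ and $p(t,x)$ of electrons and holes, the occupied fraction $f(t,x,\eta)\in[0,1]$ of the traps with energy $\eta\in Y$, and the potential $\psi(t,x)$. The material is described by the permittivity $A$, the mobilities $B_n,B_p$, the potentials $V_n,V_p$, and the doping $D$. The parameter $\lambda$ is the squared scaled Debye length, and $\eps$ measures both the density of traps and the lifetime of trapped electrons. For $\eps=0$, eliminating $f$ gives the Shockley--Read--Hall rate
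\begin{equation}\label{srh}
R_n=R_p=\frac{1-\frac{np}{n_0p_0\mu_n\mu_p}}{\tau_n\big(1+\frac p{p_0\mu_p}\big)+\tau_p\big(1+\frac n{n_0\mu_n}\big)}.
\end{equation}
For the modelling we refer to \cite{GMS07,Gl11}.

The coefficients $n_0$ and $p_0$ may depend on $(x,\eta)$, but we require their product to be a constant $n_i^2$, $n_i>0$. Without this condition, the fluxes and the reaction rates cannot all vanish. A part $\Gamma\subset\partial\Omega$, possibly empty, is a contact in thermal equilibrium, and the rest of the boundary is insulating. With the outer normal $\hat n$, this means
\begin{equation}\label{bc}
\begin{aligned}
\psi=\psi_\Gamma,\quad n/\mu_n=n_ie^{-\psi_\Gamma},\quad p/\mu_p=n_ie^{\psi_\Gamma}&\qquad\text{on }\Gamma,\\
\hat n\cdot J_n=\hat n\cdot J_p=\hat n\cdot A\nabla\psi=0&\qquad\text{on }\partial\Omega\setminus\Gamma.
\end{aligned}
\end{equation}

Our aim is an entropy--entropy production (EEP) inequality $H\le CP$, between the relative entropy $H$ and its production $P$, which holds on the whole state space. The closest earlier result is due to Fellner and Kniely \cite{FK21}, who write $n_{tr}$ for $f$. They work in what we call the \emph{basic setting}: $d=3$, $\partial\Omega\in C^2$, $\Gamma=\emptyset$, $\eps>0$, a single trap level, $A=B_n=B_p=\mathrm{Id}$, constant $\tau_n,\tau_p,n_0,p_0$, and $V_n,V_p\in W^{2,\infty}(\Omega)$ with vanishing normal derivatives. Their main theorem \cite[Theorem 1.5]{FK21} gives $H\le C(\mathcal M)P$ provided that $n,p\le\mathcal M$ and $\eps\le\eps_0(\mathcal M)$. For a given $\eps$, it therefore does not cover large data. Its proof builds on an argument of Gajewski and G\"artner \cite{GG96}, also used in \cite{FK18}, which requires a bound on the denominator in \eqref{srh}. The model without Poisson's equation is treated in \cite{FK20}.

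The estimates we know for related models also depend on the size of the state. Glitzky, Gr\"oger, and H\"unlich \cite{GGH96,GH97} obtain EEP inequalities on sublevel sets of the free energy by compactness in two dimensions; see \cite{HKLL26} for a recent sublevel inequality. Kniely \cite{Kn25} considers bounded solutions of a non-isothermal model. J\"ungel and Nguyen \cite{JN26} use pointwise bounds on the solution of a two-dimensional memristor model, for which they also admit a small applied bias. For an electrodiffusion system without reactions, Abdo \cite{Ab26} obtains an asymptotic rate independent of the Debye length, for classical solutions with a uniform $L^q$ bound and after a waiting time that depends on the solution.

\begin{assumption}\label{assump}
We have $|\Omega|=1$, and $\Gamma$ is empty or has positive surface measure. All coefficients are measurable, and there is a number $\Lambda\ge1$, arbitrarily large, such that
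\begin{itemize}
\item $A(x)$, $B_n(x)$, $B_p(x)$ are symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$,
\item $|V_n|,|V_p|,|D|,|\psi_\Gamma|\le\Lambda$ in $\Omega$, and $\psi_\Gamma\in H^1(\Omega)$,
\item $\tau_n,\tau_p,n_0,p_0:\Omega\times Y\to[\Lambda^{-1},\Lambda]$, and $n_0p_0\equiv n_i^2$,
\item $0\le\eps\le\Lambda$ and $0<\lambda\le\Lambda$.
\end{itemize}
\end{assumption}

This is a standing assumption. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, set $|\xi|_A^2:=A\xi\cdot\xi$, and let $H^1_\Gamma$ be the space of functions in $H^1(\Omega)$ with zero trace on $\Gamma$. There is a constant $S$ such that
\begin{equation}\label{sobolev}
\|w\|_2\le\|w\|_{2+4/d}\le S\|\nabla w\|_2
\end{equation}
for all $w\in H^1_\Gamma$, where $\int_\Omega w\,dx=0$ is required if $\Gamma=\emptyset$. A positive constant is called \emph{structural} if it can be computed from $\Lambda$, $d$, and $S$ alone. In particular, it does not depend on $\eps$, on $\lambda$, or on any state.

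The weak form of Poisson's equation is: $\psi-\psi_\Gamma\in H^1_\Gamma$ and
\begin{equation}\label{poisson}
\lambda\int_\Omega A\nabla\psi\cdot\nabla w\,dx=\int_\Omega(n-p+\eps\av f-D)w\,dx\qquad\text{for all }w\in H^1_\Gamma\cap L^\infty(\Omega).
\end{equation}

\begin{proposition}[Equilibrium State]\label{propeq}
There is exactly one $\psi_\infty\in H^1(\Omega)\cap L^\infty(\Omega)$ which solves \eqref{poisson} together with
\[
n_\infty:=n_i\mu_ne^{-\psi_\infty},\qquad p_\infty:=n_i\mu_pe^{\psi_\infty},\qquad f_\infty:=\frac{n_i}{n_i+n_0e^{\psi_\infty}}.
\]
These functions satisfy $J_n=J_p=0$ and $R_n=R_p=0$. With a structural $\mu\in(0,\frac12)$,
\begin{equation}\label{eqbounds}
\mu\le n_\infty,p_\infty\le\mu^{-1},\qquad \mu\le f_\infty\le1-\mu.
\end{equation}
\end{proposition}

We mostly work with the relative variables
\[
u:=\frac n{n_\infty},\quad v:=\frac p{p_\infty},\quad s:=\frac f{f_\infty},\quad \sigma:=\frac{1-f}{1-f_\infty},\quad \phi:=\psi-\psi_\infty.
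\]
Setting $j_n:=\nabla u+u\nabla\phi$ and $j_p:=\nabla v-v\nabla\phi$, we have
\begin{equation}\label{relative}
J_n=n_\infty B_nj_n,\quad J_p=p_\infty B_pj_p,\quad R_n=\frac{f_\infty}{\tau_n}(s-u\sigma),\quad R_p=\frac{1-f_\infty}{\tau_p}(\sigma-vs).
\end{equation}

\begin{definition}
A \emph{state} consists of non-negative $n,p\in L^1(\Omega)$, a measurable $f:\Omega\times Y\to[0,1]$, and a solution $\psi$ of \eqref{poisson}. If $\Gamma=\emptyset$, this includes charge neutrality, and we normalise $\int_\Omega\phi\,dx=0$.

Let $g(z):=\ln\frac{1+z}2$. A state is \emph{regular} if $g(u),g(v)\in H^1_\Gamma$. In this case, we put $\nabla u:=(1+u)\nabla g(u)$ and $\nabla v:=(1+v)\nabla g(v)$, and we define the fluxes by \eqref{relative}.

A \emph{global weak solution} of \eqref{system}, \eqref{bc} with initial state $(n_I,p_I,f_I,\psi_I)$ is a measurable quadruple $(n,p,f,\psi)$ which is a regular state for a.e.\ $t>0$, has $n,p,|J_n|,|J_p|\in L^1((0,T)\times\Omega)$ for all $T>0$, and satisfies
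\begin{gather*}
\int_0^\infty\!\!\int_\Omega\big(-\chi'nw+\chi J_n\cdot\nabla w-\chi\av{R_n}w\big)\,dx\,dt=\chi(0)\int_\Omega n_Iw\,dx,\\
\int_0^\infty\big(-\eps\chi'f-\chi(R_p-R_n)\big)\,dt=\eps\chi(0)f_I\qquad\text{a.e.\ in }\Omega\times Y,
\end{gather*}
as well as the analogous identity for $p$. Here $\chi\in C^1_c([0,\infty))$ and $w\in C^1_\Gamma:=\{w\in C^1(\overline\Omega):w|_\Gamma=0\}$ are arbitrary.
\end{definition}

If $u\in W^{1,1}(\Omega)$, then $\nabla u$ is the usual gradient. Let $h(z):=z\ln z-z+1$ and $\Psi(y,z):=(y-z)\ln(y/z)$, with $\Psi(0,0):=0$ and $\Psi:=\infty$ if exactly one argument vanishes. The \emph{relative entropy} of a state is
\[
H:=\int_\Omega\Big(n_\infty h(u)+p_\infty h(v)+\eps\av{f_\infty h(s)+(1-f_\infty)h(\sigma)}+\frac\lambda2|\nabla\phi|_A^2\Big)dx.
\]
The \emph{entropy production} of a regular state is
\[
P:=\int_\Omega\Big(\frac{J_n\cdot j_n}u+\frac{J_p\cdot j_p}v+\Big\langle\frac{f_\infty}{\tau_n}\Psi(u\sigma,s)+\frac{1-f_\infty}{\tau_p}\Psi(vs,\sigma)\Big\rangle\Big)dx.
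\]
Note that $j_n=0$ a.e.\ on $\{u=0\}$ and $j_p=0$ a.e.\ on $\{v=0\}$; the quotients are taken to be zero there. For all other states, $P:=\infty$. In the basic setting, $P$ is the entropy production of \cite{FK21}, and $H$ is the entropy minus its equilibrium value, see \cite[Lemma 3.1]{FK21}.

\begin{proposition}[Global Solutions]\label{propsol}
For every initial state with relative entropy $H_I<\infty$, there are a global weak solution and a non-increasing function $y:[0,\infty)\to[0,\infty)$ with $y(0)=H_I$ and $H(t)\le y(t)$ for a.e.\ $t$, which have the following property. If $\Phi:[0,\infty)\to[0,\infty)$ is continuous and $\Phi(H)\le P$ holds for all states with $H<\infty$, then
\begin{equation}\label{yineq}
y(t_1)+\int_{t_0}^{t_1}\Phi(y(t))\,dt\le y(t_0)\qquad\text{for }0\le t_0<t_1.
\end{equation}
\end{proposition}

For heterostructures with distributed traps in two dimensions, existence, boundedness, and uniqueness were shown by Glitzky \cite{Gl11}. The following theorem is our main result.

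\begin{theorem}[Global EEP Inequality]\label{thmeep}
Let $\omega(z):=\min\{z^{2/(d+4)},z^{-1}\}$ and $\omega(0):=0$. There is a structural constant $C_*$ such that every state with $P<\infty$ satisfies
\begin{equation}\label{eep}
H\le C_*\Big(1+\frac{\omega(\lambda H)}\lambda\Big)P\le C_*\Big(1+\frac1\lambda\Big)P.
\end{equation}
\end{theorem}

No bound on the densities, their masses, or the entropy is assumed, and $\eps$ ranges over any bounded interval, including the Shockley--Read--Hall case $\eps=0$. The next result shows that the factor $1/\lambda$ is optimal up to a logarithm, and that an upper bound on $\lambda$ is necessary.

\begin{proposition}[Dependence on the Debye Length]\label{propsharp}
In the basic setting, let $V_n=V_p=0$, $n_0=p_0=\tau_n=\tau_p=1$, and $D=\frac\eps2+D_0$ with $\int_\Omega D_0\,dx=0$. For $\lambda\in(0,\infty)$, let $C(\lambda)$ be the best constant in $H\le C(\lambda)P$. Then there is $c>0$ such that
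\begin{enumerate}
\item[(i)] $C(\lambda)\ge c\,(\lambda\ln\frac1\lambda)^{-1}$ for all small $\lambda$, if $D_0\ne0$,
\item[(ii)] $C(\lambda)\ge c\ln\lambda$ for all large $\lambda$, if $D_0=0$.
\end{enumerate}
\end{proposition}

Since $\omega$ vanishes at zero and at infinity, the loss in (i) only delays the decay. It does not affect the exponential rate.

\begin{theorem}[Exponential Decay of the Relative Entropy]\label{thmdecay}
The estimate
\begin{equation}\label{decay}
H(t)\le H_I\,\min\Big\{\exp\Big(-\frac{\lambda\,t}{(1+\lambda)C_*}\Big),\ \exp\Big(\frac{d+6}{2\lambda}-\frac t{C_*}\Big)\Big\}
\end{equation}
holds for a.e.\ $t>0$ for each of the following solutions:
\begin{enumerate}
\item[(a)] the solutions of Proposition \ref{propsol};
\item[(b)] every global weak solution with $H(0):=H_I<\infty$ which satisfies
\begin{equation}\label{eplaw}
H(t_1)+\int_{t_0}^{t_1}P\,dt\le H(t_0)
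\end{equation}
for all $t_0<t_1$ in a set of full measure containing $0$;
\item[(c)] in the basic setting, the unique solution from \cite[Proposition 1.3]{FK21} for an initial state with $n_I,p_I\in H^1(\Omega)\cap L^\infty(\Omega)$. Here \eqref{decay} holds for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Exponential Convergence to the Equilibrium]\label{cor}
In all three cases, the right-hand side of \eqref{decay} bounds
\[
\|\sqrt n-\sqrt{n_\infty}\|_2^2+\|\sqrt p-\sqrt{p_\infty}\|_2^2+2\eps\int_\Omega\av{(f-f_\infty)^2}\,dx+\frac\lambda{2\Lambda}\|\nabla(\psi-\psi_\infty)\|_2^2.
\]
In case {\rm(c)}, we also have, for all $t\ge0$,
\[
\|n-n_\infty\|_\infty+\|p-p_\infty\|_\infty+\|f-f_\infty\|_\infty+\|\psi-\psi_\infty\|_{H^2(\Omega)}\le Ce^{-ct}
\]
with the structural rate $c:=\min\{(12C_*)^{-1},\Lambda^{-2}\}$. The factor $C$ depends only on $\Omega$, $\Lambda$, $\lambda$, $V_n$, $V_p$, and an upper bound $M$ for $n$ and $p$.
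\end{corollary}

Section \ref{secsol} constructs the equilibrium and the global solutions. Section \ref{seceep}, which uses nothing from there except Proposition \ref{propeq}, proves Theorem \ref{thmeep} and Proposition \ref{propsharp}. The convergence results follow in Section \ref{secconv}, and Section \ref{secout} lists what remains open.

\section{Equilibrium state and global solutions}\label{secsol}

Both constructions rely on a standard fact about monotone Poisson equations.

\begin{lemma}\label{lempoisson}
Let $Q(x,z)$ be measurable in $x$, continuous and strictly decreasing in $z$, and bounded for bounded $z$. Let $z_\Gamma\in H^1(\Omega)$ and $k>0$ satisfy $|z_\Gamma|\le k$ and $Q(\cdot,k)\le0\le Q(\cdot,-k)$. Then there is a unique bounded $z\in z_\Gamma+H^1_\Gamma$ with
\[
\lambda\int_\Omega A\nabla z\cdot\nabla w\,dx=\int_\Omega Q(x,z)w\,dx\qquad\text{for all }w\in H^1_\Gamma.
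\]
Moreover, $|z|\le k$.
\end{lemma}

\begin{proof}
Let $T$ be the projection onto $[-k,k]$, and put $\widetilde Q(x,z):=Q(x,Tz)-(z-Tz)$. The functional $\int_\Omega\big(\frac\lambda2|\nabla z|_A^2-\int_0^z\widetilde Q(x,z')\,dz'\big)dx$ is convex, continuous, and coercive on $z_\Gamma+H^1_\Gamma$. Testing the equation of a minimiser with $(z-k)_+$ gives
\[
\int_\Omega(z-k)_+^2\,dx\le\int_\Omega Q(x,k)(z-k)_+\,dx\le0.
\]
In the same way $z\ge-k$, so $z$ solves the original equation. Uniqueness follows by testing with the difference of two solutions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propeq}]
Apply Lemma \ref{lempoisson} with $z_\Gamma=\psi_\Gamma$ and
\[
Q(x,z)=n_i\mu_ne^{-z}-n_i\mu_pe^z+\eps\Big\langle\frac{n_i}{n_i+n_0e^z}\Big\rangle-D.
\]
The last two terms are bounded by $\Lambda$ each, so $k$ can be chosen structural. This gives \eqref{eqbounds}. The fluxes and reaction rates vanish by direct substitution, using $n_0p_0=n_i^2$.
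\end{proof}

Subtracting the equilibrium turns \eqref{poisson} into
\begin{equation}\label{relpoisson}
\lambda\int_\Omega A\nabla\phi\cdot\nabla w\,dx=\int_\Omega\rho\,w\,dx\qquad\text{for all }w\in H^1_\Gamma\cap L^\infty(\Omega),
\end{equation}
where $\phi\in H^1_\Gamma$ and
\[
\rho:=\av{\rho_\eta},\qquad \rho_\eta:=n_\infty(u-1)-p_\infty(v-1)+\eps(f-f_\infty).
\]
We also note that
\begin{equation}\label{ab}
R_p-R_n=a(1-f)-bf,\qquad a:=\frac1{\tau_p}+\frac n{\tau_nn_0\mu_n},\quad b:=\frac1{\tau_n}+\frac p{\tau_pp_0\mu_p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propsol}]
We use an implicit Euler scheme regularised in the entropy variables, in the spirit of \cite{Ju15}. Poisson's equation is kept exact, so that every iterate is a state. Let $X_1\subset X_2\subset\dots$ be finite-dimensional spaces whose union is dense in $C^1_\Gamma$. Fix $m\in\mathbb N$ and put $\delta:=1/m$.

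\smallskip\noindent\textbf{Step 1: One time step.}
Let $(n^-,p^-,f^-,\psi^-)$ be a state with relative entropy $H^-<\infty$. For $(\xi,\zeta)\in X_m^2$ and $z\in\mathbb R$, set
\[
u:=e^{\xi-z},\qquad v:=e^{\zeta+z},\qquad f:=\frac{\eps f^-+\delta a}{\eps+\delta a+\delta b}\in(0,1),
\]
where $a,b$ are evaluated at $n=n_\infty u$ and $p=p_\infty v$. By \eqref{ab},
\begin{equation}\label{disctrap}
\eps(f-f^-)=\delta(R_p-R_n).
\end{equation}
The number $f$ increases with $a$ and decreases with $b$. Hence $\rho$ is strictly decreasing in $z$, and it tends to $\mp\infty$ uniformly in $x$ as $z\to\pm\infty$. Lemma \ref{lempoisson} with $Q=\rho$ and $z_\Gamma=0$ determines a function $z\in H^1_\Gamma\cap L^\infty(\Omega)$. Taking $\phi:=z$, minus its mean if $\Gamma=\emptyset$, we obtain a regular state with $j_n=u\nabla\xi$ and $j_p=v\nabla\zeta$.

For bounded $(\xi,\zeta)$, the functions $z$ are bounded in $H^1(\Omega)\cap L^\infty(\Omega)$. By compactness and uniqueness, $z$, $u$, $v$, and $f$ depend continuously on $(\xi,\zeta)$ in $L^2$. Therefore
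\begin{align*}
\mathcal F(\xi,\zeta)[w_1,w_2]:={}&\int_\Omega\Big(\frac{n-n^-}\delta w_1+J_n\cdot\nabla w_1-\av{R_n}w_1\Big)dx+\delta(\xi,w_1)_{H^1}\\
&+\int_\Omega\Big(\frac{p-p^-}\delta w_2+J_p\cdot\nabla w_2-\av{R_p}w_2\Big)dx+\delta(\zeta,w_2)_{H^1}
\end{align*}
defines a continuous map from $X_m^2$ to its dual.

Choose $(w_1,w_2)=(\xi,\zeta)$, and add \eqref{disctrap} multiplied by $\vartheta/\delta$ and integrated over $\Omega\times Y$, where $\vartheta:=\ln(s/\sigma)+z$ is bounded. Since $\xi-\vartheta=\ln(u\sigma/s)$ and $\zeta+\vartheta=\ln(vs/\sigma)$, the flux and reaction terms add up to $P$. The difference quotients add up to $\delta^{-1}$ times
\[
\int_\Omega\Big((n-n^-)\ln u+(p-p^-)\ln v+\eps\Big\langle(f-f^-)\ln\frac s\sigma\Big\rangle+(\rho-\rho^-)z\Big)dx.
\]
By \eqref{relpoisson}, the last term contributes $\lambda\int_\Omega A\nabla(\phi-\phi^-)\cdot\nabla\phi\,dx$. By convexity, the whole integral is at least $H-H^-$. Thus
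\begin{equation}\label{discent}
\mathcal F(\xi,\zeta)[\xi,\zeta]\ge\frac{H-H^-}\delta+P+\delta\big(\|\xi\|_{H^1}^2+\|\zeta\|_{H^1}^2\big).
\end{equation}
The right-hand side is positive on large spheres, so $\mathcal F$ has a zero by Brouwer's theorem. Such a zero defines the next iterate.

\smallskip\noindent\textbf{Step 2: Uniform bounds.}
We iterate from the initial state. An index $m$ denotes the interpolant which equals the $k$-th iterate on $((k-1)\delta,k\delta]$ and the initial state at $t=0$. By \eqref{discent}, $H_m$ is non-increasing, $H_m\le H_I$, and
\begin{gather}
\int_0^\infty\big(P_m+\delta\|\xi_m\|_{H^1}^2+\delta\|\zeta_m\|_{H^1}^2\big)dt\le H_I,\label{apriori}\\
H_m(t_1)+\int_{t_0+\delta}^{t_1}P_m\,dt\le H_m(t_0)\qquad\text{if }t_0+\delta<t_1.\label{disclaw}
\end{gather}
From now on we argue for the electrons; the holes are treated alike. The family $\{u_m(t)\}_{m,t}$ is uniformly integrable, $\phi_m$ is bounded in $L^\infty(0,\infty;H^1_\Gamma)$, and $\gamma_m:=\sqrt{u_m}\nabla\xi_m$ is bounded in $L^2((0,\infty)\times\Omega)$. The identity
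\begin{equation}\label{gradg}
\nabla g(u_m)=\frac{\sqrt{u_m}}{1+u_m}\gamma_m-\frac{u_m}{1+u_m}\nabla\phi_m
\end{equation}
shows that $g(u_m)$ is bounded in $L^2(0,T;H^1_\Gamma)$ for every $T$.

\smallskip\noindent\textbf{Step 3: Compactness.}
Let $w\in X_l$. The scheme and Step 2 bound the variation of $t\mapsto\int_\Omega n_m(t)w\,dx$ on $[0,T]$, uniformly in $m\ge l$. By Helly's theorem and a diagonal argument, these integrals converge along a subsequence for all $t$ and all $w\in\bigcup_lX_l$. By the Dunford--Pettis theorem, $u_m(t)$ then converges weakly in $L^1(\Omega)$ to some $u(t)$, for every $t$.

Let $I_{m,L}:=\{t<T:\|g(u_m(t))\|_{H^1}\le L\}$. For fixed $t$ and $L$, the theorems of Rellich and Vitali give $\one_{I_{m,L}}(t)\|u_m(t)-u(t)\|_1\to0$. These functions of $t$ are uniformly bounded, and $|(0,T)\setminus I_{m,L}|=O(L^{-2})$ uniformly in $m$. Letting $m\to\infty$ and then $L\to\infty$, we obtain $u_m\to u$ in $L^1((0,T)\times\Omega)$.

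\smallskip\noindent\textbf{Step 4: The limit.}
Along a further subsequence and on all bounded time intervals, $f_m\rightharpoonup f$ weakly-$*$ in $L^\infty$, $\gamma_m\rightharpoonup\gamma$ in $L^2$, and $\phi_m\rightharpoonup\phi$, $g(u_m)\rightharpoonup g(u)$ in $L^2(0,T;H^1_\Gamma)$. By Helly's theorem, we may also assume that $H_m(t)\to y(t)$ for all $t$.

The linear equation \eqref{relpoisson} passes to the limit, so the limit is a regular state for a.e.\ $t$. The coefficients in \eqref{gradg} are bounded and converge in measure. Hence \eqref{gradg} passes to the limit as well, and this means $j_n=\sqrt u\,\gamma$. Since $\sqrt{u_m}\to\sqrt u$ in $L^2$, the fluxes converge weakly in $L^1$ to $J_n$. The reaction terms are affine in $f_m$, with coefficients converging strongly in $L^1$, so they converge weakly in $L^1$ to $R_n$ and $R_p$. The terms $\delta(\xi_m,w)_{H^1}$ tend to zero in $L^2(0,\infty)$ by \eqref{apriori}. We multiply the equations of the $k$-th step by $\chi((k-1)\delta)$, sum by parts, and let $m\to\infty$. This gives the weak formulation for $w\in\bigcup_lX_l$, and by density for all $w\in C^1_\Gamma$.

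The functional $\int_{t_0}^{t_1}H\,dt$ is convex and, by Fatou's lemma, strongly lower semicontinuous. So it is weakly lower semicontinuous, and $\int_{t_0}^{t_1}H\,dt\le\int_{t_0}^{t_1}y\,dt$ for all $t_0<t_1$. Hence $H\le y$ a.e. Finally, we insert $P_m\ge\Phi(H_m)$ into \eqref{disclaw} and obtain \eqref{yineq} by dominated convergence.
\end{proof}

\section{Derivation of the global EEP inequality}\label{seceep}

The argument of \cite{GG96,FK18,FK21} amounts to testing Poisson's equation with $u-v$. This produces errors of size $uv$, whereas the reactions only control a quantity of size $u\ln u$ where $u\approx v\gg1$. We use two other test functions. The first is bounded where $u$ and $v$ are comparable, and it grows linearly where one of them dominates. It controls all of $H$ except for the field energy in the region where both $u$ and $v$ are small. The second one depends on $\phi$ and deals with this region.

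Until the end of the proof of Theorem \ref{thmeep}, the letters $c,C,C_1,\dots$ denote structural constants. We begin with two pointwise estimates, for fixed $(x,\eta)$ and numbers $u,v\ge0$, $f\in[0,1]$. Set
\[
r:=\Psi(u\sigma,s)+\Psi(vs,\sigma),\qquad \ell:=h(u)+h(v)+(f-f_\infty)^2.
\]
Since $f_\infty s+(1-f_\infty)\sigma=1$, we have
\begin{equation}\label{ssigma}
\min\{s,\sigma\}\le1\le\max\{s,\sigma\}\le\mu^{-1}.
\end{equation}
By \emph{symmetry} we mean the exchange of $(u,n_\infty,f,f_\infty)$ with $(v,p_\infty,1-f,1-f_\infty)$. It swaps $s$ and $\sigma$, preserves $r$ and $\ell$, and changes the sign of $\rho_\eta$. We use the elementary inequalities
\begin{gather*}
4(\sqrt y-\sqrt z)^2\le\Psi(y,z),\qquad (y-z)^2\le\max\{y,z\}\Psi(y,z),\\
(y-1)(z-1)\le(\sqrt{yz}-1)^2,\qquad h(z)\le(z-1)^2.
\end{gather*}

Parts (ii) and (iv) of the next lemma are variants of estimates in \cite[Section 3]{FK21}. Part (i) has no remainder involving $f-f_\infty$, and this is why $\eps$ need not be small.

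\begin{lemma}\label{lemreact}
The following estimates hold:
\begin{enumerate}
\item[(i)] $(f-f_\infty)(u-v)\ge-\frac14r$,
\item[(ii)] $(u-1)(v-1)\le\frac14(1+\max\{u,v\})\,r$,
\item[(iii)] $r\ge\Psi(\min\{u,v\},1)$ if $u,v\ge1$,
\item[(iv)] $(f-f_\infty)^2\le2\mu^{-2}\big((1+u)r+(u-1)^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $(u-1)(\sigma-1)>0$. Then $s<1<u\sigma$ or $u\sigma<1<s$, and hence
\[
(u-1)(\sigma-1)\le(\sqrt{u\sigma}-1)^2\le(\sqrt{u\sigma}-\sqrt s)^2\le\tfrac14\Psi(u\sigma,s).
\]
The resulting inequality is trivial if $(u-1)(\sigma-1)\le0$. By symmetry, $(v-1)(s-1)\le\frac14\Psi(vs,\sigma)$. It remains to observe that
\[
(f-f_\infty)(u-v)=-(1-f_\infty)(u-1)(\sigma-1)-f_\infty(v-1)(s-1).
\]

(ii) By \eqref{ssigma} and symmetry, we may assume $s\ge1$. The identity
\[
\sqrt s\,(\sqrt{uv}-1)=\sqrt u\,(\sqrt{vs}-\sqrt\sigma)+(\sqrt{u\sigma}-\sqrt s)
\]
and the Cauchy--Schwarz inequality give $(\sqrt{uv}-1)^2\le\frac14(1+u)r$.

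(iii) Again let $s\ge1\ge\sigma$. Then $vs\ge v\ge1\ge\sigma$, so $\Psi(vs,\sigma)\ge\Psi(v,1)\ge\Psi(\min\{u,v\},1)$.

(iv) We have $|f-f_\infty|=f_\infty(1-f_\infty)|s-\sigma|\le|s-u\sigma|+\sigma|u-1|$. By \eqref{ssigma}, $\sigma\le\mu^{-1}$ and $(s-u\sigma)^2\le\mu^{-1}(1+u)r$.
\end{proof}

Let $K:=2(\mu^{-1}+\Lambda)/\mu$. From $\rho_\eta\ge\mu u-(\mu^{-1}+\Lambda)(1+v)$ and symmetry, we get
\begin{equation}\label{sign}
\rho_\eta\ge\frac\mu2u\quad\text{if }u\ge K(1+v),\qquad\qquad \rho_\eta\le-\frac\mu2v\quad\text{if }v\ge K(1+u).
\end{equation}
The first test function is
\[
G(u,v):=\ln\frac{1+u}{1+v}+\big(u-K(1+v)\big)_+-\big(v-K(1+u)\big)_+.
\]
It is Lipschitz continuous, antisymmetric, increasing in $u$, and decreasing in $v$.

\begin{lemma}\label{lempoint}
For all $u,v\ge0$ and $f\in[0,1]$, we have $\rho_\eta\,G(u,v)+Cr\ge c\,\ell$.
\end{lemma}

\begin{proof}
Since $r,\ell\ge0$, it suffices to find constants in each of the three cases below. By symmetry, we assume $u\ge v$. By \eqref{sign},
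\begin{equation}\label{droppos}
\rho_\eta G\ge\rho_\eta\ln\frac{1+u}{1+v}.
\end{equation}

\emph{Case 1: $u\le8K$.} Lemma \ref{lemreact}(i) and (ii) yield
\begin{align*}
\rho_\eta(u-v)={}&n_\infty(u-1)^2+p_\infty(v-1)^2\\
&-(n_\infty+p_\infty)(u-1)(v-1)+\eps(f-f_\infty)(u-v)\\
\ge{}&\mu\big((u-1)^2+(v-1)^2\big)-Cr.
\end{align*}
The logarithm in \eqref{droppos} equals $\theta(u-v)$ with some $\theta\in[(1+8K)^{-1},1]$. Hence $\rho_\eta G+Cr\ge c((u-1)^2+(v-1)^2)$. The claim follows from $h(z)\le(z-1)^2$ and Lemma \ref{lemreact}(iv).

\emph{Case 2: $u>8K$ and $u\ge2K(1+v)$.} Here $G\ge u/2$ and $\rho_\eta\ge\mu u/2$, while $\ell\le3u^2$.

\emph{Case 3: $8K<u<2K(1+v)$.} Here $v>3$ and $v\le u\le4Kv$. Consequently, $0\le\ln\frac{1+u}{1+v}\le\ln(4K)$ and $|\rho_\eta|\le Cv$. So $\rho_\eta G\ge-Cv\ge-Cv\ln v$ by \eqref{droppos}. Moreover, $\ell\le Cv\ln v$. Lemma \ref{lemreact}(iii) gives $r\ge\frac23v\ln v$, which proves the claim.
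\end{proof}

We now fix a state with $P<\infty$. By \eqref{eqbounds} and Assumption \ref{assump},
\begin{equation}\label{IP}
I:=\int_\Omega\Big(\frac{|j_n|_A^2}u+\frac{|j_p|_A^2}v\Big)dx\le\frac{\Lambda^2}\mu P,\qquad\int_\Omega\av r\,dx\le\frac\Lambda\mu P.
\end{equation}
Inserting $\nabla u=j_n-u\nabla\phi$ and $\nabla v=j_p+v\nabla\phi$ and using Young's inequality, we find
\begin{equation}\label{young}
A\nabla\phi\cdot\nabla u\le\frac{|j_n|_A^2}{2u}-\frac u2|\nabla\phi|_A^2,\qquad
-A\nabla\phi\cdot\nabla v\le\frac{|j_p|_A^2}{2v}-\frac v2|\nabla\phi|_A^2
\end{equation}
a.e.\ in $\Omega$. For $k\ge1$, the truncation $u_k:=\min\{u,k\}$ is a Lipschitz function of $g(u)$. Thus $u_k-1\in H^1_\Gamma$ and $\nabla u_k=\one_{\{u<k\}}\nabla u$. The same holds for $v_k:=\min\{v,k\}$.

\begin{proposition}\label{propchem}
Every state with $P<\infty$ satisfies
\[
\int_\Omega\av\ell\,dx+\lambda\int_\Omega\Big(\frac u{1+u}+\frac v{1+v}\Big)|\nabla\phi|_A^2\,dx\le CP.
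\]
\end{proposition}

\begin{proof}
Since $G(1,1)=0$, the function $w_k:=G(u_k,v_k)$ belongs to $H^1_\Gamma\cap L^\infty(\Omega)$. Its gradient has the form $\alpha_k\nabla u_k-\beta_k\nabla v_k$ with $\frac1{1+u_k}\le\alpha_k\le K+2$ and $\frac1{1+v_k}\le\beta_k\le K+2$. Hence \eqref{relpoisson} and \eqref{young} give
\begin{equation}\label{testone}
\int_\Omega\rho\,w_k\,dx+\frac\lambda2\int_\Omega\Big(\frac{u\one_{\{u<k\}}}{1+u}+\frac{v\one_{\{v<k\}}}{1+v}\Big)|\nabla\phi|_A^2\,dx\le\frac{\lambda(K+2)}2I.
\end{equation}

To let $k\to\infty$, we need an integrable lower bound for $\rho w_k$. If $u\ge K(1+v)$, then $\rho\ge0$ by \eqref{sign}, and $w_k\ge0$ because $u_k\ge v_k$. If $v\ge K(1+u)$, both factors are non-positive. At all other points, $u_k\le K(1+v_k)$ and $v_k\le K(1+u_k)$, so $|w_k|\le\ln(K+1)$. Thus $\rho w_k\ge-\ln(K+1)|\rho|\in L^1(\Omega)$.

By Fatou's lemma, \eqref{testone} holds with $G(u,v)$ in place of $w_k$ and without the indicator functions. Averaging Lemma \ref{lempoint} over $Y$ gives $\rho\,G(u,v)\ge c\av\ell-C\av r$. We conclude by \eqref{IP} and $\lambda\le\Lambda$.
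\end{proof}

The field energy remains to be estimated on the set $Z:=\{u<\frac14,\ v<\frac14\}$.

\begin{proposition}\label{propfield}
Every state with $P<\infty$ satisfies, for all $\kappa>0$,
\[
\lambda\int_Z|\nabla\phi|_A^2\,dx\le C\Big(\kappa\lambda P+\kappa\min\{1,P\}+\frac1\kappa\int_{\{|\phi|>\kappa\}}\phi^2\,dx\Big).
\]
\end{proposition}

\begin{proof}
For $k>0$, let
\[
w:=\big(\min\{\phi,k\}+\kappa(1-4u)\big)_+.
\]
This function is bounded, and it does not change if $u$ is truncated at a sufficiently high level. On $\Gamma$, the expression in brackets equals $-3\kappa$. So $w\in H^1_\Gamma\cap L^\infty(\Omega)$, and \eqref{relpoisson} and \eqref{young} give
\begin{align*}
\lambda\int_{\{w>0,\ \phi<k\}}|\nabla\phi|_A^2\,dx&=\int_\Omega\rho\,w\,dx+4\kappa\lambda\int_{\{w>0\}}A\nabla\phi\cdot\nabla u\,dx\\
&\le\int_\Omega\rho\,w\,dx+2\kappa\lambda I.
\end{align*}
We have $\rho\le C(1+u)$ everywhere, and $4u<1+\phi/\kappa$ on $\{w>0\}$. At points of this set with $\phi\le\kappa$, it follows that $u<\frac12$ and $w\le2\kappa$. At points with $\phi>\kappa$, it follows that $1+u\le2\phi/\kappa$ and $w\le2\phi$. Therefore
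\[
\int_\Omega\rho\,w\,dx\le C\kappa\,\big|\{u<\tfrac12\}\big|+\frac C\kappa\int_{\{\phi>\kappa\}}\phi^2\,dx.
\]
Since $h(u)\ge h(\frac12)>0$ for $u<\frac12$, Proposition \ref{propchem} and $|\Omega|=1$ give $|\{u<\frac12\}|\le C\min\{1,P\}$. Moreover, $Z\cap\{\phi\ge0\}\subset\{w>0\}$. Letting $k\to\infty$ proves the required bound for the integral over $Z\cap\{\phi\ge0\}$.

For $Z\cap\{\phi\le0\}$, we repeat the argument with $(-\phi,v,-\rho)$ in place of $(\phi,u,\rho)$. It then uses the second inequality in \eqref{young} and $-\rho\le C(1+v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmeep}]
\textbf{Step 1.} By \eqref{eqbounds} and $h(z)\le(z-1)^2$, the first three terms in the integrand of $H$ are bounded by $C\av\ell$. Outside $Z$, we have $\frac u{1+u}+\frac v{1+v}\ge\frac15$. Propositions \ref{propchem} and \ref{propfield} therefore show that
\begin{equation}\label{master}
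H\le C_1\Big((1+\kappa\lambda)P+\kappa\min\{1,P\}+\frac1\kappa\int_{\{|\phi|>\kappa\}}\phi^2\,dx\Big)
\end{equation}
for all $\kappa>0$. In particular, $H<\infty$. We may assume $H>0$.

\smallskip\noindent\textbf{Step 2.} Let $z:=\lambda H$, $\theta:=\min\{1,z^{2/(d+4)}\}$, and $\kappa:=N\theta/\lambda$, where $N\ge1$ is chosen below. For $q\in\{2,2+\frac4d\}$, inequality \eqref{sobolev} gives $\|\phi\|_q^q\le C_2(H/\lambda)^{q/2}$, and hence
\[
\frac1\kappa\int_{\{|\phi|>\kappa\}}\phi^2\,dx\le\kappa^{1-q}\|\phi\|_q^q\le C_2N^{1-q}\,\theta^{1-q}z^{\frac q2-1}\,H.
\]
We take $q=2$ if $z\ge1$, and $q=2+\frac4d$ if $z<1$. In both cases $\theta^{1-q}z^{q/2-1}=1$, so the right-hand side is at most $C_2H/N$. With $N:=\max\{1,2C_1C_2\}$, we can absorb this term in \eqref{master}. Since $\kappa\lambda\le N$, we obtain
\begin{equation}\label{almost}
H\le C_3\Big(P+\frac\theta\lambda\min\{1,P\}\Big)
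\end{equation}
with some $C_3\ge1$.

\smallskip\noindent\textbf{Step 3.} If $z<1$, then $\theta=\omega(z)$. If $1\le z\le2C_3$, then $\theta=1\le2C_3\,\omega(z)$. If $z>2C_3$, then $C_3/\lambda<H/2$, and \eqref{almost} gives $H\le2C_3P$. So the first inequality in \eqref{eep} holds with $C_*:=2C_3^2$. The second one follows from $\omega\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsharp}]
In this proof, $c$ and $C$ are independent of $\lambda$.

(i) Let $\psi_0$ solve $\Delta\psi_0=D_0$ with homogeneous Neumann data, so that $\nabla\psi_0\ne0$. For $\lambda<1$, consider the state with $n=p=\lambda^2$, $f=\frac12$, and $\nabla\psi=\lambda^{-1}\nabla\psi_0$. Its entropy production is
\[
P=2\|\nabla\psi_0\|_2^2+2(1-\lambda^2)\ln\tfrac1\lambda.
\]
Testing the equation for $\psi_\infty$ with $\psi_\infty$ and using \eqref{eqbounds} gives $\lambda\|\nabla\psi_\infty\|_2^2\le C$. Hence $H\ge\frac\lambda2\|\nabla\phi\|_2^2\ge\frac1{4\lambda}\|\nabla\psi_0\|_2^2-C$, and (i) follows.

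(ii) Now $n_\infty=p_\infty=1$, $f_\infty=\frac12$, and $\psi_\infty=0$. Choose non-zero $\chi_1,\chi_2\in C_c^\infty(\Omega)$ which are translates of each other and have disjoint supports. For $\lambda\ge1$, set
\[
n:=\frac{1+\lambda\chi_1^2}{1+\lambda\chi_2^2},\qquad p:=\frac1n,\qquad f:=\frac n{1+n}.
\]
Then $R_n=R_p=0$. The charge $\rho$ changes sign under $n\mapsto1/n$, so it has mean zero and determines a state. From $|\rho|\le C\lambda$ we get $\|\nabla\phi\|_2\le C$. Since $n$, $p$, $|\nabla n|^2/n$, and $|\nabla p|^2/p$ are all bounded by $C\lambda$, we have $P\le C\lambda$. On the other hand, $H\ge\int_\Omega h(n)\,dx\ge c\lambda\ln\lambda$ for large $\lambda$.
\end{proof}

If the potential is omitted, the densities in (ii) still satisfy $H/P\to\infty$. So no state-independent EEP constant exists for the model without Poisson's equation studied in \cite{FK20}. The electrostatic attraction, which penalises the separation of large amounts of electrons and holes, is essential for Theorem \ref{thmeep}.

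\section{Proof of the exponential convergence}\label{secconv}

For case (c), we use the following statements from \cite[Proposition 1.3]{FK21}, which does not require $\eps$ to be small. For every $T>0$, the solution satisfies $n,p\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$, $f\in C([0,T];L^\infty(\Omega))$, and $\psi\in C([0,T];H^2(\Omega))$. There is a constant $M$ with $0\le n,p\le M$ for all times. For each $t_0>0$, the functions $n$, $p$, $f$, and $1-f$ have a positive lower bound on $[t_0,\infty)\times\Omega$. Our normalisation of $\psi$ differs from the one used there by a fixed constant.

\begin{proof}[Proof of Theorem \ref{thmdecay}]
By Theorem \ref{thmeep}, the continuous function
\[
\Phi(z):=\frac z{C_*(1+\omega(\lambda z)/\lambda)}
\]
satisfies $\Phi(H)\le P$ for all states with $H<\infty$. In case (a), we thus have \eqref{yineq}. In case (b), \eqref{yineq} holds for $y:=H$ on the given set of times, and we extend $y$ monotonically to all $t\ge0$.

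In both cases, $y$ is non-increasing with $y'\le-\Phi(y)$ a.e. Let $y(t)>0$. The function $\tau\mapsto\int_{y(\tau)}^{H_I}dz/\Phi(z)$ is non-decreasing on $[0,t]$, and its derivative is at least $1$ a.e. Consequently,
\[
\frac t{C_*}\le\frac1{C_*}\int_{y(t)}^{H_I}\frac{dz}{\Phi(z)}=\ln\frac{H_I}{y(t)}+\frac1\lambda\int_{\lambda y(t)}^{\lambda H_I}\frac{\omega(z)}z\,dz.
\]
The last integral is at most $\ln(H_I/y(t))$, because $\omega\le1$. It is also at most $\int_0^\infty\omega(z)z^{-1}dz=\frac{d+6}2$. These two bounds give \eqref{decay}.

In case (c), we verify \eqref{eplaw}. Let $0<t_0<t_1$. By the properties listed above, $\ln u+\phi$ and $\ln v-\phi$ belong to $L^2(t_0,t_1;H^1(\Omega))$, and $\ln(s/\sigma)+\phi$ is bounded. We test the equations for $n$, $p$, and $f$ with these three functions. As in the derivation of \eqref{discent}, the flux and reaction terms add up to $P$. Since $\rho\in H^1(t_0,t_1;H^1(\Omega)^*)$, the pairing of $\partial_t\rho$ with $\phi$ equals $\frac d{dt}\frac\lambda2\|\nabla\phi\|_2^2$. By the chain rule, the time derivatives add up to $dH/dt$. So \eqref{eplaw} holds with equality. As $H$ is continuous on $[0,\infty)$, we may let $t_0\to0$, and \eqref{decay} holds for every $t$.
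\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim follows from $h(z)\ge(\sqrt z-1)^2$ and Pinsker's inequality $f_\infty h(s)+(1-f_\infty)h(\sigma)\ge2(f-f_\infty)^2$.

In case (c), let $C$ denote constants with the stated dependence. Then $H_I\le C$. The first claim and the bound $M$ give
\[
\|n-n_\infty\|_{12}+\|p-p_\infty\|_{12}\le Ce^{-ct}.
\]
We treat the traps as in \cite{FK20,FK21}. Let $a_\infty,b_\infty$ be the equilibrium values of the coefficients in \eqref{ab}. Then
\[
\eps\,\partial_t(f-f_\infty)=-(a+b)(f-f_\infty)+(a-a_\infty)(1-f_\infty)-(b-b_\infty)f_\infty
\]
with $a+b\ge2/\Lambda$. For $1\le q\le\infty$, this yields
\[
\|f(t)-f_\infty\|_q\le e^{-\frac{2t}{\Lambda\eps}}+\frac C\eps\int_0^te^{-\frac{2(t-\tau)}{\Lambda\eps}}\big(\|n-n_\infty\|_q+\|p-p_\infty\|_q\big)(\tau)\,d\tau.
\]
Since $c\eps\le1/\Lambda$, a bound $Ce^{-ct}$ for $n-n_\infty$ and $p-p_\infty$ in $L^q(\Omega)$ carries over to $f-f_\infty$, uniformly in $\eps$. Taking $q=12$ and using elliptic regularity, we find $\|R_n\|_4+\|\phi\|_{H^2(\Omega)}\le Ce^{-ct}$.

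The difference $\tilde n:=n-n_\infty$ solves
\[
\partial_t\tilde n=\nabla\cdot(\nabla\tilde n+F)+R_n,\qquad F:=\tilde n\nabla(\psi+V_n)+n_\infty\nabla\phi,
\]
with no-flux boundary conditions. As $H^2(\Omega)\subset W^{1,6}(\Omega)$, we have
\[
\|F\|_4\le\|\tilde n\|_{12}\|\nabla(\psi+V_n)\|_6+C\|\nabla\phi\|_4\le Ce^{-ct}.
\]
On a bounded $C^2$ domain in $\mathbb R^3$, the Neumann heat semigroup satisfies $\|e^{\tau\Delta}\|_{L^1\to L^{4/3}}\le C\tau^{-3/8}$ and $\|\nabla e^{\tau\Delta}\|_{L^{4/3}\to L^{4/3}}\le C\tau^{-1/2}$ for $0<\tau\le1$, see \cite{Da89,Lu95}. By duality and Duhamel's formula, we obtain for $t\ge1$
\[
\|\tilde n(t)\|_\infty\le C\|\tilde n(t-1)\|_4+C\int_0^1\tau^{-7/8}\big(\|F\|_4+\|R_n\|_4\big)(t-\tau)\,d\tau\le Ce^{-ct}.
\]
For $t\le1$, we use $n\le M$. The same argument applies to $p$, and the estimate for $f$ with $q=\infty$ completes the proof.
\end{proof}

\section{Conclusion and Outlook}\label{secout}

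For the drift--diffusion--Poisson system with traps, the entropy production controls the relative entropy on the whole state space, and the resulting decay rate does not depend on the initial data. The proof differentiates no coefficient and uses no elliptic regularity. For this reason it also covers energy-dependent trap parameters and heterostructures, two extensions proposed in \cite[Section 5]{FK21}, whenever the boundary is insulating or in thermal equilibrium. Several questions are not settled here.
\begin{itemize}
\item As $\lambda\to0$, a factor $\ln(1/\lambda)$ separates Theorem \ref{thmeep} from Proposition \ref{propsharp}(i). We also do not know whether the delay of order $1/\lambda$ in \eqref{decay} actually occurs along solutions.
\item We have not proved uniqueness for the solutions of Proposition \ref{propsol}.
\item Under an applied bias, the steady state carries a current and $H$ is no longer a Lyapunov functional. It would be interesting to combine \eqref{eep} with the perturbation argument of \cite{JN26}, with the aim of a threshold for the bias that does not depend on the initial data.
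\end{itemize}

\end{document}
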